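\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[textheight=630pt,textwidth=468pt,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mean}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Optimal bounds for analysis $\ell_1$-recovery with frames\\ and Gaussian measurements}
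\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many Gaussian measurements analysis $\ell_1$-minimization needs, in the worst case, to recover a signal in $\RR^d$ that has at most $s$ nonzero coefficients in a frame with bound ratio $R=B/A$. The answer does not depend on the number of frame vectors. For nonuniform recovery we find it for all $d$, $s<d$ and $R$: it is an explicit quantity $\Delta(d,s,R)$, which equals the largest possible statistical dimension up to an additive error of $3$. For uniform recovery and $s/d\to0$ the threshold is $\gamma\Delta(d,s,R)$, where $\gamma\ln\gamma-\gamma+1=1/R$, and above it recovery is stable and robust. In particular, $(2e+o(1))s\ln(d/s)$ measurements suffice for every tight frame, and the constant $2e$ cannot be lowered even for the standard basis. These results sharpen the two main theorems of Kabanava and Rauhut.
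\end{abstract}

\medskip
{\bf Keywords:} compressive sensing, analysis sparsity, frames, Gaussian random matrices, statistical dimension, phase transition.

\section{Introduction}

In compressive sensing one reconstructs a structured vector from few linear measurements \cite{FR}. For vectors that are sparse in an orthonormal basis and for Gaussian measurements, the number of samples that $\ell_1$-minimization needs to recover a given vector is known precisely \cite{DT,Sto09,CRPW,ALMT}. Many signal classes are better described by the analysis model \cite{CENR,NDEG}, in which the inner products of the signal with a possibly redundant system are sparse. The regularizer then no longer splits into a sum over coordinates, and the available estimates are much less precise.

Kabanava and Rauhut \cite{KR} gave explicit sampling bounds for analysis operators that are frames. Their bounds grow with the number of frame vectors and are proportional to the ratio of the frame bounds. In this paper we show that the first dependence can be removed, and we find the exact form of the second. It turns out that redundancy does no harm: the hardest frames are rescaled orthonormal bases with two different lengths.

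\subsection{Problem statement and main results}

Let $\Omega\in\RR^{p\times d}$ be a frame with rows $\omega_1,\dots,\omega_p$ and bounds $A,B>0$, so that
\[
A\norm{v}_2^2\le\norm{\Omega v}_2^2\le B\norm{v}_2^2\quad\text{for all }v\in\RR^d,
\]
and put $R=B/A$. We observe $y=Mx+w$, where $M\in\RR^{m\times d}$ has independent standard normal entries and $\norm{w}_2\le\eta$. The signal $x$ is estimated by a solution of
\begin{equation}\label{eqP}
\min_{z\in\RR^d}\ \norm{\Omega z}_1\quad\text{subject to}\quad\norm{Mz-y}_2\le\eta .
\end{equation}
We say that $x$ is \emph{recovered} if it is the only solution of \eqref{eqP} for $y=Mx$ and $\eta=0$. Up to terms of lower order, the two main theorems of \cite{KR} state that
\begin{equation}\label{eqKR}
m>2Rs\ln(ep/s)\qquad\text{and}\qquad m>10Rs\ln(ep/s)
\end{equation}
suffice, respectively, to recover a fixed $x$ with $\norm{\Omega x}_0\le s$ (nonuniform recovery) and to recover all such $x$ with one matrix (uniform recovery). For $s\ge d$ both conditions ask for more than $d$ measurements, so we assume $1\le s<d$ throughout.

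With a standard normal variable $g_0$, define
\begin{equation}\label{eqDelta}
q(t)=\mean(|g_0|-t)_+^2,\qquad
\Delta=\Delta(d,s,R)=\min_{t\ge0}\big\{s+Rst^2+(d-s)q(t)\big\}.
\end{equation}
Our first result identifies $\Delta$ as the worst-case threshold for nonuniform recovery.

\begin{theorem}\label{thNonuniform}
Let $1\le s<d\le p$, $R\ge1$ and $0<\eps<1$.
\begin{enumerate}[(a)]
\item Let $\Omega\in\RR^{p\times d}$ be any frame with $B/A=R$, and let $\norm{\Omega x}_0\le s$. If
\[
\sqrt{m-1}\ge\sqrt{\Delta}+\sqrt{\ln(\eps^{-1})},
\]
then $x$ is recovered with probability at least $1-\eps$.
\item There are a frame $\Omega\in\RR^{p\times d}$ with $B/A=R$ and a vector $x$ with $\norm{\Omega x}_0=s$ such that, if
\[
m\le\Delta-3-4\sqrt{\Delta\ln(4/\eps)},
\]
then $x$ is recovered with probability at most $\eps$.
\end{enumerate}
\end{theorem}

Thus the worst case is located to within $O(\sqrt\Delta)$ measurements, over the whole range of parameters. We always have $\Delta\le d$ and $\Delta\le2Rs\ln(ed/s)$, and
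\begin{equation}\label{eqSimple}
\Delta\le2Rs\ln\frac{ed}{Rs}\qquad\text{if }Rs\le d.
\end{equation}
So the number $p$ in the first bound of \eqref{eqKR} may be replaced by $d/R$. For $R=1$, $\Delta$ is the familiar phase transition of basis pursuit in $\RR^d$ \cite{DT,Sto09,ALMT}, which therefore bounds that of every tight frame. Theorem~\ref{thRobust} below covers noise and approximate sparsity.

For uniform recovery we need the increasing bijection
\[
h:[1,\infty)\to[0,\infty),\quad h(u)=u\ln u-u+1,\qquad\text{and}\qquad\gamma(R)=h^{-1}(1/R).
\]
The factor $\gamma(R)$ decreases from $\gamma(1)=e$ to $\gamma(\infty)=1$. We write $\sigma_s(\Omega x)_1$ for the $\ell_1$-distance from $\Omega x$ to the $s$-sparse vectors.

\begin{theorem}\label{thUniform}
For all $\zeta,\eps\in(0,1)$ there is $c_0>0$ such that the following holds whenever $1\le s\le c_0d$, $p\ge d$ and $R\ge1$.
\begin{enumerate}[(a)]
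\item Let $\Omega\in\RR^{p\times d}$ be any frame with $B/A=R$, and let $m\ge(1+\zeta)\gamma(R)\Delta$. With probability at least $1-\eps$, for all $x\in\RR^d$, $\eta\ge0$ and $\norm{w}_2\le\eta$, every solution $\hat x$ of \eqref{eqP} satisfies
\[
\norm{x-\hat x}_2\le\frac{20}{\zeta}\max\Big\{\frac{\sigma_s(\Omega x)_1}{\sqrt{Bs}},\ \frac{\eta}{\sqrt\Delta}\Big\}.
\]
\item If $m\le(1-\zeta)\gamma(R)\Delta$, there is a frame $\Omega\in\RR^{p\times d}$ with $B/A=R$ such that, with probability at least $1-\eps$, some $x$ with $\norm{\Omega x}_0\le s$ is not recovered. For $R=1$ and $p=d$ one can take $\Omega=\Id$.
\end{enumerate}
\end{theorem}

For fixed $R$ the uniform threshold is therefore asymptotic to
\[
2R\gamma(R)\,s\ln(d/s),
\]
and for tight frames to $2e\,s\ln(d/s)$. It is pointed out in \cite{KR} that Donoho and Tanner \cite{DT} reach the constant $2e$ for exactly sparse vectors, the standard basis and no noise, and it is left open there whether their methods extend to the analysis model. Theorem~\ref{thUniform} shows that the result itself extends, together with stability and robustness, and that it is optimal. Part (a) is derived from an explicit bound valid for all $s<d$, Theorem~\ref{thExplicit}.

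We do not determine the sharp constant for uniform recovery when $s/d$ stays bounded away from zero. To our knowledge it is unknown even for $\Omega=\Id$. In that range our bounds match up to an absolute factor (Remark~\ref{remOrder}).

\subsection{Related work}

Recovery guarantees for tight frames go back to Cand\`es, Eldar, Needell and Randall \cite{CENR}, and Foucart \cite{Fou} treated general frames through a robust null space property. After \cite{KR}, Kabanava, Rauhut and Zhang \cite{KRZ} proved a bound for frames that is always below $d$, but never below $(1-2/\pi)d$. Amelunxen, Lotz and Walvin \cite{ALW} showed for $p=d$ that the statistical dimension is at most $\min\{R\delta_0,\ \delta_0/R+(1-1/R)d\}$, where $\delta_0$ is its value for $\Omega=\Id$. If $Rs/d$ is a small constant and $R\to\infty$, this bound tends to the trivial one, whereas \eqref{eqSimple} is a small fraction of $d$. Genzel, Kutyniok and M\"arz \cite{GKM} obtained a bound in terms of the Gram matrix of $\Omega$ and the signs of $\Omega x$. It uses more information than ours and can be smaller for particular frames and signals. By Proposition~\ref{prDimension}, no valid bound on the statistical dimension in terms of $d,p,s,R$ alone can be smaller than $\Delta-3$.

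We bound Gaussian widths by distances to the subdifferential, as in \cite{Sto09,CRPW,ALMT}, and we use clipped coefficients as dual vectors, as in \cite{GKM}. The main new step is Lemma~\ref{lmContraction}, which lets us pass to a tight frame at no cost. It is an analogue of the monotonicity of intrinsic volumes \cite{PP} and of the Wills functional \cite{Mou} under contractions. Our version of the escape through a mesh theorem uses the exponential form of Gordon's inequality, following Stojnic \cite{Sto13}. For convex cones and without noise, a tail bound of the same Poisson type is due to McCoy and Tropp \cite{MT}.

Donoho and Tanner \cite{DT} proved that beyond their strong threshold the \emph{expected} number of unrecovered sign patterns diverges. This does not imply that failure is likely, and Theorem~\ref{thUniform}(b) appears to be new even for $\Omega=\Id$. Its proof uses a second moment calculation, related to that of Gamarnik and Zadik \cite{GZ} for binary regression, and Frieze's idea \cite{Fri} of amplifying such an estimate by concentration.

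\subsection{Notation}

For $S\subset[p]=\{1,\dots,p\}$, the matrix $\Omega_S$ consists of the rows of $\Omega$ indexed by $S$. The letter $g$ denotes a standard Gaussian vector, in $\RR^d$ unless stated otherwise. The Gaussian width of $T\subset\RR^d$ is $\ell(T)=\mean\sup_{v\in T}\ip gv$. We write $\Pi_K$ for the metric projection onto a closed convex set $K$. The statistical dimension of a closed convex cone $C$ with polar $C^\circ$ is
\[
\delta(C)=\mean\Big(\sup_{v\in C,\,\norm v_2\le1}\ip gv\Big)^2=\mean\dist^2(g,C^\circ).
\]
For a $1$-Lipschitz function $f$ we use the Poincar\'e inequality $\Var f(g)\le\mean\norm{\nabla f(g)}_2^2$ and the concentration inequality $\mean e^{\lambda(f(g)-\mean f(g))}\le e^{\lambda^2/2}$, $\lambda\in\RR$; see \cite{BLM}.

All our statements are invariant under rescaling $\Omega$. \emph{From now on we assume $A=1$ and $B=R$.}

\section{Nonuniform recovery}

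We first reduce recovery to a lower bound for $M$ on a subset of the sphere. We then estimate the width of this set, which gives Theorem~\ref{thNonuniform}(a), and finally show that a diagonal frame attains the estimate.

\subsection{Recovery via tangent cones}

The tangent cone at $x$ is the polyhedral cone $D(x)=\cone\{z-x:\norm{\Omega z}_1\le\norm{\Omega x}_1\}$. To allow for approximate sparsity we enlarge it. For $S\subset[p]$ with $\#S=s$, signs $\alpha\in\{\pm1\}^S$ and $\rho\ge0$, let
\[
T_\rho(S,\alpha)=\big\{v\in\Sph:\ \ip{\Omega_S^T\alpha}{v}+\norm{\Omega_{S^c}v}_1\le\rho\sqrt{Rs}\big\}.
\]
Call $(S,\alpha)$ \emph{adapted} to $x$ if $S$ indexes $s$ entries of $\Omega x$ of largest modulus and $\alpha_i(\Omega x)_i\ge0$ for $i\in S$. In this case $\norm{\Omega_{S^c}x}_1=\sigma_s(\Omega x)_1$, and the triangle inequality gives
\begin{equation}\label{eqDescent}
\norm{\Omega(x+v)}_1-\norm{\Omega x}_1\ge\ip{\Omega_S^T\alpha}{v}+\norm{\Omega_{S^c}v}_1-2\sigma_s(\Omega x)_1 .
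\end{equation}
In particular, $D(x)\cap\Sph\subset T_0(S,\alpha)$ if $\norm{\Omega x}_0\le s$. The next lemma is a variant of the conditions in \cite{CRPW,KR}.

\begin{lemma}\label{lmRecovery}
Let $(S,\alpha)$ be adapted to $x$, let $\rho,\tau\ge0$, and suppose that $\norm{Mv}_2>\tau$ for all $v\in T_\rho(S,\alpha)$. If $\norm{\Omega x}_0\le s$, then $x$ is recovered. If $\rho,\tau>0$, then every solution $\hat x$ of \eqref{eqP} satisfies
\begin{equation}\label{eqError}
\norm{x-\hat x}_2\le2\max\Big\{\frac{\sigma_s(\Omega x)_1}{\rho\sqrt{Bs}},\ \frac\eta\tau\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $v=\hat x-x\ne0$. Since $x$ is feasible, the left side of \eqref{eqDescent} is at most zero, and $\norm{Mv}_2\le2\eta$. Hence either $\rho\sqrt{Rs}\,\norm v_2<2\sigma_s(\Omega x)_1$, or $v/\norm v_2\in T_\rho(S,\alpha)$ and so $\tau\norm v_2<2\eta$. This proves \eqref{eqError}. If $\sigma_s(\Omega x)_1=\eta=0$, neither alternative is possible.
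\end{proof}

\subsection{Nonuniform recovery with Gaussian measurements}

We use Gordon's comparison inequality \cite[Lemma 3.1]{Gor} in the following form. If $T\subset\Sph$ is compact and nonempty, and $M$, $g_0\in\RR$, $g\in\RR^d$, $g'\in\RR^m$ are independent and standard Gaussian, then
\begin{equation}\label{eqGordon}
\PP\Big(\min_{v\in T}\norm{Mv}_2+g_0\ge u\Big)\ge\PP\Big(\norm{g'}_2-\max_{v\in T}\ip gv\ge u\Big)\quad\text{for all }u\in\RR .
\end{equation}
It yields an escape through a mesh theorem whose tail is precise enough for the union bound in Section~\ref{secUniform}.

\begin{theorem}\label{thEscape}
Let $T\subset\Sph$ be compact and nonempty, $\tau\ge0$, $u>0$, and let $b>0$ satisfy $b\ge\ell(T)+\tau$. If
\begin{equation}\label{eqEscape}
m\ge1+b^2\,h^{-1}(2u/b^2),
\end{equation}
then $\PP(\min_{v\in T}\norm{Mv}_2\le\tau)\le e^{-u}$. Condition \eqref{eqEscape} holds whenever $\sqrt{m-1}\ge b+\sqrt u$.
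\end{theorem}

\begin{proof}
Put $X=\min_{v\in T}\norm{Mv}_2$ and $n=m-1$. Either condition on $m$ gives $n>b^2$, and so $n\ge1$. For $\lambda\ge0$, inequality \eqref{eqGordon} and concentration imply
\[
e^{\lambda^2/2}\mean e^{-\lambda X}\le\mean e^{-\lambda\norm{g'}_2}\,\mean e^{\lambda\max_{v\in T}\ip gv}\le e^{\lambda\ell(T)+\lambda^2/2}\mean e^{-\lambda\norm{g'}_2}.
\]
By Markov's inequality, $\PP(X\le\tau)\le e^{\lambda b}\mean e^{-\lambda\norm{g'}_2}$.

The number $\mu(\lambda)=-\frac{d}{d\lambda}\ln\mean e^{-\lambda\norm{g'}_2}$ is the mean of the probability density proportional to $r^ne^{-r^2/2-\lambda r}$ on $(0,\infty)$. Integration by parts shows that $n/r-r$ has mean $\lambda$ under this density. By Jensen's inequality, $n/\mu(\lambda)-\mu(\lambda)\le\lambda$. Thus $\mu(\lambda)\ge r(\lambda)$, where $r(\cdot)$ is the inverse of the decreasing function $r\mapsto n/r-r$. For $\lambda=n/b-b$ we obtain
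\[
\ln\PP(X\le\tau)\le-\int_0^\lambda(r(t)-b)\,dt=-\int_b^{\sqrt n}\Big(\frac nr-r\Big)dr=-\frac{b^2}2h\Big(\frac n{b^2}\Big).
\]
Condition \eqref{eqEscape} says that this is at most $-u$. Finally, $n/r-r\ge2(\sqrt n-r)$, so the last integral is at least $(\sqrt n-b)^2$.
\end{proof}

We turn to the width of $T_\rho(S,\alpha)$. A set $K$ is called symmetric if $K=-K$.

\begin{lemma}\label{lmContraction}
Let $K\subset\RR^d$ be nonempty, compact, convex and symmetric, and let $V\in\RR^{d\times d}$ have operator norm at most $1$. Then
\[
\mean\dist^2(g,K)\le\mean\dist^2(g,VK).
\]
\end{lemma}

\begin{proof}
By the singular value decomposition and rotation invariance we may assume $V=\diag(\lambda)$ with $\lambda\in[0,1]^d$. The function $f(\lambda)=\frac12\mean\dist^2(g,\diag(\lambda)K)$ is continuous, so it suffices to prove that $\partial f/\partial\lambda_j\le0$ on $(0,\infty)^d$.

Fix such a $\lambda$ and let $\xi(g)=g-\Pi_{\diag(\lambda)K}(g)$. The minimum of $\frac12\norm{g-\diag(\lambda)z}_2^2$ over $z\in K$ is attained at the unique point $z_j=(g_j-\xi_j)/\lambda_j$. By the envelope theorem its derivative in $\lambda_j$ is $-\xi_jz_j$, which is locally bounded by a multiple of $1+\norm g_2$. Taking expectations and integrating by parts gives
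\[
-\lambda_j\frac{\partial f}{\partial\lambda_j}=\mean\xi_j(g_j-\xi_j)=\mean\partial_j\xi_j-\mean\xi_j^2 .
\]
The map $\xi$ is $1$-Lipschitz and is the gradient of the convex function $\frac12\dist^2(\cdot,\diag(\lambda)K)$. Its Jacobian $\mathcal J$ is therefore almost everywhere symmetric with eigenvalues in $[0,1]$. Hence
\[
\norm{\nabla\xi_j}_2^2=(\mathcal J^2)_{jj}\le\mathcal J_{jj}=\partial_j\xi_j .
\]
Since $K$ is symmetric, $\xi$ is odd and $\mean\xi_j=0$. The Poincar\'e inequality now gives $\mean\xi_j^2\le\mean\partial_j\xi_j$, as required.
\end{proof}

Let $F=\Omega^T\Omega$ be the frame operator and let $U=\Omega F^{-1/2}$, with rows $u_i=F^{-1/2}\omega_i$. Then $U^TU=\Id$, and the leverage scores $c_i=\norm{u_i}_2^2$ satisfy
\begin{equation}\label{eqLeverage}
0\le c_i\le1,\qquad\sum_{i=1}^pc_i=d,\qquad\norm{\omega_i}_2^2\le Rc_i .
\end{equation}
For $J\subset[p]$ consider the symmetric zonotope
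\[
Z_J=\Big\{\sum_{i\notin J}z_i\omega_i:\ |z_i|\le\sqrt{c_i}\Big\}.
\]
The weights $\sqrt{c_i}$ could be dropped in this section, but they are essential for uniform recovery.

\begin{lemma}\label{lmZonotope}
Let $\#J\le s$, $t\ge0$ and $\xi=g-\Pi_{tZ_J}(g)$. Then $\mean\xi=0$,
\begin{equation}\label{eqResidual}
\mean\norm\xi_2^2\le s+(d-s)q(t),
\end{equation}
and for every $v\in\RR^d$,
\begin{equation}\label{eqDual}
\ip gv\le\ip\xi v+t\sum_{i\notin J}\sqrt{c_i}\,|\ip{\omega_i}v| .
\end{equation}
\end{lemma}

\begin{proof}
The mean vanishes by symmetry, and \eqref{eqDual} holds because $g-\xi\in tZ_J$. Let $z_i=0$ for $i\in J$. For $i\notin J$ let $z_i$ be the point of $[-t\sqrt{c_i},t\sqrt{c_i}]$ closest to $\ip{u_i}g$. Then $U^Tz\in tF^{-1/2}Z_J$. Since $F^{-1/2}$ and $U^T$ are contractions, Lemma~\ref{lmContraction} yields
\[
\mean\norm\xi_2^2\le\mean\dist^2(g,tF^{-1/2}Z_J)\le\mean\norm{U^T(Ug-z)}_2^2\le\mean\norm{Ug-z}_2^2 .
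\]
The variable $\ip{u_i}g$ is normal with variance $c_i$, so the right side equals
\[
\sum_{i\in J}c_i+q(t)\sum_{i\notin J}c_i=dq(t)+(1-q(t))\sum_{i\in J}c_i .
\]
As $q(t)\le1$ and $\sum_{i\in J}c_i\le s$, this proves \eqref{eqResidual}.
\end{proof}

From now on $t_*$ denotes the minimizer in \eqref{eqDelta}. Note that $t_*\sqrt{Rs}\le\sqrt\Delta$.

\begin{proposition}\label{prWidth}
For all $S$, $\alpha$ and $\rho\ge0$ we have $\ell(T_\rho(S,\alpha))\le(1+\rho)\sqrt\Delta$. If $\norm{\Omega x}_0\le s$, then $\delta(D(x))\le\Delta$.
\end{proposition}

\begin{proof}
Put $a=\Omega_S^T\alpha$, so that $\norm a_2^2\le Rs$. Apply Lemma~\ref{lmZonotope} with $J=S$ and $t=t_*$. For $v\in T_\rho(S,\alpha)$, inequality \eqref{eqDual} and $c_i\le1$ give
\[
\ip gv\le\ip\xi v+t_*\norm{\Omega_{S^c}v}_1\le\ip{\xi-t_*a}v+\rho t_*\sqrt{Rs}\le\norm{\xi-t_*a}_2+\rho\sqrt\Delta .
\]
Because $\mean\xi=0$, we have $\mean\norm{\xi-t_*a}_2^2=\mean\norm\xi_2^2+t_*^2\norm a_2^2\le\Delta$. Both claims follow, the second by taking $\rho=0$ and $(S,\alpha)$ adapted to $x$.
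\end{proof}

\begin{proof}[Proof of Theorem~\ref{thNonuniform}(a)]
Let $(S,\alpha)$ be adapted to $x$. By Proposition~\ref{prWidth}, we may apply Theorem~\ref{thEscape} to $T_0(S,\alpha)$ with $\tau=0$, $b=\sqrt\Delta$ and $u=\ln(\eps^{-1})$. (If this set is empty there is nothing to check.) Lemma~\ref{lmRecovery} concludes the proof.
\end{proof}

The same three results, applied to $T_\rho(S,\alpha)$ with $b=(1+\rho)\sqrt\Delta+\tau$, prove the stable and robust version.

\begin{theorem}\label{thRobust}
Fix any $x\in\RR^d$, and let $\rho,\tau>0$ and $0<\eps<1$. If
\[
\sqrt{m-1}\ge(1+\rho)\sqrt\Delta+\tau+\sqrt{\ln(\eps^{-1})},
\]
then with probability at least $1-\eps$ the estimate \eqref{eqError} holds for all $\norm w_2\le\eta$ and all solutions $\hat x$ of \eqref{eqP}.
\end{theorem}

We also record the size of $\Delta$.

\begin{lemma}\label{lmDelta}
We have $s\le\Delta\le\min\{d,\,2Rs\ln(ed/s)\}$, and \eqref{eqSimple} holds. Along any sequence of parameters with $L=\ln(d/s)\to\infty$ and $R\to R_0\in[1,\infty]$, we have $\Delta/(sL)\to2R_0$.
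\end{lemma}

\begin{proof}
Let $\varphi$ be the standard normal density. Then $q(t)=2\int_0^\infty r^2\varphi(t+r)\,dr\le e^{-t^2/2}$. The three upper bounds follow by choosing $t^2=0$, $t^2=2L$ and $t^2=2\ln(d/(Rs))$ in \eqref{eqDelta}.

For the limit, fix $\kappa\in(0,1)$ and let $t_0^2=2(1-\kappa)L$. If $t_*\ge t_0$, then $\Delta\ge2(1-\kappa)RsL$. Otherwise
\[
\Delta\ge(d-s)q(t_0)\ge(d-s)\PP(|g_0|\ge t_0+1)=se^{\kappa L-o(L)}.
\]
Hence $\liminf\Delta/(sL)\ge2(1-\kappa)R_0$, and we let $\kappa\to0$.
\end{proof}

\subsection{Optimality of the nonuniform bound}

Let $\Omega_*$ be the $d\times d$ diagonal matrix whose first $s$ diagonal entries are $\sqrt R$ and whose remaining ones are $1$, extended by $p-d$ zero rows. Let $x_*$ be the sum of the first $s$ standard basis vectors. This is a weighted $\ell_1$-problem, and we estimate its statistical dimension by the recipe of \cite{ALMT}. That the recipe is accurate for such norms is known \cite{FM}; we give a short proof with an additive error.

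\begin{proposition}\label{prDimension}
For $\Omega=\Omega_*$ we have $\Delta-3\le\delta(D(x_*))\le\Delta$. Consequently, the supremum of $\delta(D(x))$ over all frames with $B/A=R$ and all $x$ with $\norm{\Omega x}_0\le s$ lies in $[\Delta-3,\Delta]$.
\end{proposition}

\begin{proof}
The upper bounds are in Proposition~\ref{prWidth}. The polar of $D(x_*)$ consists of the vectors $z$ for which there is $t\ge0$ with $z_i=t\sqrt R$ for $i\le s$ and $|z_i|\le t$ for $i>s$. Therefore $\delta(D(x_*))=\mean\min_{t\ge0}G(t)$, where
\[
G(t)=\sum_{i\le s}(g_i-t\sqrt R)^2+\sum_{i>s}(|g_i|-t)_+^2 .
\]
The mean of $G(t)$ is the function minimized in \eqref{eqDelta}. Its derivative at $0$ is negative, so $t_*>0$ and $\mean G'(t_*)=0$. The last identity reads
\begin{equation}\label{eqStationary}
Rst_*=(d-s)\mean(|g_0|-t_*)_+ .
\end{equation}
Since $G(t)-Rst^2$ is convex, $\min_tG(t)\ge G(t_*)-G'(t_*)^2/(4Rs)$. By independence,
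\[
\mean G'(t_*)^2=\Var G'(t_*)\le4Rs+4(d-s)q(t_*).
\]
Integration by parts gives
\[
tq(t)\le2\int_0^\infty r^2(t+r)\varphi(t+r)\,dr=4\int_0^\infty r\varphi(t+r)\,dr=2\mean(|g_0|-t)_+ .
\]
Together with \eqref{eqStationary} this shows $(d-s)q(t_*)\le2Rs$. Thus $\mean\min_tG(t)\ge\Delta-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thNonuniform}(b)]
By \cite[Theorem 7.1]{ALMT}, if $C$ is a closed convex cone, $\lambda>0$ and $m\le\delta(C)-\lambda$, then
\[
\PP(\ker M\cap C=\{0\})\le4\exp\Big(-\frac{\lambda^2/8}{\delta(C)+\lambda}\Big).
\]
Take $\Omega=\Omega_*$, $C=D(x_*)$ and $\lambda=4\sqrt{\Delta\ln(4/\eps)}$. The assumption on $m$ and Proposition~\ref{prDimension} give $m\le\delta(C)-\lambda$ and $\delta(C)+\lambda\le2\Delta$. So the probability is at most $\eps$. If $\ker M$ contains a nonzero vector of $D(x_*)$, then $x_*$ is not recovered.
\end{proof}

\section{Uniform recovery}\label{secUniform}

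A union bound over all supports would bring back a factor $\ln(p/s)$. We avoid it by enumerating only the frame vectors with large leverage score. The others are absorbed into the Gaussian width.

\subsection{$\Omega$-null space property}

Let $W_\rho$ be the union of all the sets $T_\rho(S,\alpha)$. Thus $W_\rho$ consists of the unit vectors $v$ such that $\norm{\Omega_{S^c}v}_1\le\norm{\Omega_Sv}_1+\rho\sqrt{Rs}$ for some $S$ of size $s$. The following is a variant of the robust null space properties in \cite{Fou,KR}.

\begin{definition}
The matrix $M$ has the \emph{$\Omega$-null space property of order $s$ with margins $\rho,\tau>0$} if $\norm{Mv}_2>\tau$ for all $v\in W_\rho$.
\end{definition}

By Lemma~\ref{lmRecovery}, this property implies the error bound \eqref{eqError} simultaneously for all signals, all noise vectors and all solutions of \eqref{eqP}.

\subsection{Uniform recovery from Gaussian measurements}

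For $0<\theta\le1$ put
\[
\Gamma=\{i\in[p]:c_i>\theta^2\},\qquad H=s\ln\frac{2ed}{\theta^2s}.
\]

\begin{proposition}\label{prCover}
The set $W_\rho$ is a union of at most $e^H$ compact sets, each of Gaussian width at most $(1+\rho+\theta)\sqrt\Delta+\theta\sqrt{2H}$.
\end{proposition}

\begin{proof}
For $J\subset\Gamma$ with $\#J\le s$ and $\beta\in\{\pm1\}^J$, let $W(J,\beta)$ be the union of those $T_\rho(S,\alpha)$ for which $S\cap\Gamma=J$ and $\alpha|_J=\beta$. These sets cover $W_\rho$. By \eqref{eqLeverage} we have $\#\Gamma\le d/\theta^2$, so their number is at most
\[
2^s\sum_{j\le s}\binom{\#\Gamma}j\le\Big(\frac{2ed}{\theta^2s}\Big)^s=e^H .
\]
Fix a nonempty $W(J,\beta)$, let $\xi=g-\Pi_{t_*Z_J}(g)$, and define $Y\ge0$ by
\[
Y^2=\max_{S'\subset\Gamma^c,\ \#S'\le s}\ \sum_{i\in S'}\ip{\omega_i}\xi^2 .
\]
We first estimate $Y$. The variable $\ip{\omega_i}\xi$ has mean zero and, by \eqref{eqLeverage}, is a $\sqrt{Rc_i}$-Lipschitz function of $g$. It vanishes if $c_i=0$, and otherwise $\PP(\ip{\omega_i}\xi^2>u)\le2e^{-u/(2Rc_i)}$ for $u\ge0$. For $i\notin\Gamma$, integrating this tail gives
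\[
\mean\big(\ip{\omega_i}\xi^2-u\big)_+\le4Rc_i\,e^{-u/(2R\theta^2)} .
\]
With $u=2R\theta^2\ln(2d/(\theta^2s))$ we conclude that
\begin{equation}\label{eqY}
\mean Y^2\le su+\sum_{i\notin\Gamma}\mean\big(\ip{\omega_i}\xi^2-u\big)_+\le su+4Rd\,e^{-u/(2R\theta^2)}=2R\theta^2H .
\end{equation}

Now let $v\in T_\rho(S,\alpha)$ with $S\cap\Gamma=J$ and $\alpha|_J=\beta$, and put $a=\Omega_S^T\alpha$. On $S\setminus J$ we have $\sqrt{c_i}\le\theta$, and $\norm{\Omega_{S\setminus J}v}_1\le\sqrt{Rs}$. Hence
\[
\sum_{i\notin J}\sqrt{c_i}\,|\ip{\omega_i}v|\le\norm{\Omega_{S^c}v}_1+\theta\sqrt{Rs}\le-\ip av+(\rho+\theta)\sqrt{Rs},
\]
and \eqref{eqDual} gives
\[
\ip gv\le\norm{\xi-t_*a}_2+(\rho+\theta)\sqrt\Delta .
\]
Splitting $a$ into its parts over $J$ and over $S\setminus J$, we find
\[
\norm{\xi-t_*a}_2^2\le Q:=\norm\xi_2^2+t_*^2Rs-2t_*\ip\xi{\Omega_J^T\beta}+2t_*\sqrt s\,Y .
\]
The variable $Q$ depends on $(S,\alpha)$ only through $(J,\beta)$. By Lemma~\ref{lmZonotope} and \eqref{eqY},
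\[
\mean Q\le\Delta+2t_*\sqrt{Rs}\,\theta\sqrt{2H}\le\big(\sqrt\Delta+\theta\sqrt{2H}\big)^2 .
\]
Since $\ell(W(J,\beta))\le\sqrt{\mean Q}+(\rho+\theta)\sqrt\Delta$, the claim follows.
\end{proof}

\begin{theorem}\label{thExplicit}
Let $1\le s<d$, $\rho,\tau>0$, $0<\theta\le1$ and $0<\eps<1$. Put
\[
b=(1+\rho+\theta)\sqrt\Delta+\theta\sqrt{2H}+\tau,\qquad u=H+\ln(\eps^{-1}).
\]
If $m\ge1+b^2h^{-1}(2u/b^2)$, in particular if $\sqrt{m-1}\ge b+\sqrt u$, then with probability at least $1-\eps$ the estimate \eqref{eqError} holds for all $x\in\RR^d$, $\eta\ge0$, $\norm w_2\le\eta$ and all solutions $\hat x$ of \eqref{eqP}.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thEscape} to each nonempty set in Proposition~\ref{prCover}. The $\Omega$-null space property with margins $\rho,\tau$ fails with probability at most $e^He^{-u}=\eps$.
\end{proof}

\begin{remark}\label{remOrder}
Since $\Delta(d,s,R)\ge\Delta(d,s,1)\ge s$, Lemma~\ref{lmDelta} shows that $s\ln(2ed/s)$ is at most an absolute multiple of $\Delta$. Taking $\rho=\theta=1$ and $\tau=\sqrt\Delta$, we see that $m\ge C(\Delta+\ln(\eps^{-1}))$ suffices for uniform recovery for all $s<d$, with an absolute constant $C$. By Theorem~\ref{thNonuniform}(b), the order $\Delta$ cannot be improved.
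\end{remark}

\begin{proof}[Proof of Theorem~\ref{thUniform}(a)]
Fix $\zeta$ and $\eps$. If no suitable $c_0$ exists, the assertion fails along a sequence of instances with $L=\ln(d/s)\to\infty$. Passing to a subsequence, we may assume $R\to R_0\in[1,\infty]$.

Use Theorem~\ref{thExplicit} with $\rho=\theta=\zeta/10$ and $\tau=\theta\sqrt\Delta$. Then \eqref{eqError} is the desired error bound. We have $H=(1+o(1))sL$, so Lemma~\ref{lmDelta} gives $\Delta\to\infty$ and
\[
\frac{2u}\Delta\to\frac1{R_0},\qquad\frac b{\sqrt\Delta}\to b_0:=1+3\theta+\frac\theta{\sqrt{R_0}}\in[1,1+4\theta].
\]
Consequently,
\[
\frac{1+b^2h^{-1}(2u/b^2)}\Delta\to b_0^2\,h^{-1}\Big(\frac1{R_0b_0^2}\Big)\le(1+4\theta)^2\gamma(R_0)<(1+\zeta)\gamma(R_0).
\]
Since $\gamma(R)\to\gamma(R_0)$, the hypothesis of Theorem~\ref{thExplicit} holds far enough along the sequence. This is a contradiction.
\end{proof}

\subsection{Optimality of the uniform bound}

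We will find $s$ columns of $M$ whose sum is unusually short, and then represent this sum cheaply by other columns. For $0<r<1$ let $I(r)=\frac12(r-1-\ln r)$. By Cram\'er's theorem, a standard Gaussian vector $X\in\RR^m$ satisfies
\begin{equation}\label{eqCramer}
\PP(\norm X_2^2\le rm)=e^{-mI(r)+o(m)}\quad\text{as }m\to\infty .
\end{equation}

\begin{lemma}\label{lmPair}
Let $X,X'$ be jointly Gaussian standard vectors in $\RR^m$ with $\mean X'X^T=\kappa\Id$, where $0\le\kappa\le1$. Then, for $0<r<1$,
\[
\PP\big(\norm X_2^2\le rm,\ \norm{X'}_2^2\le rm\big)\le e^{-(2-\kappa)mI(r)} .
\]
\end{lemma}

\begin{proof}
For $\lambda\ge0$ the probability is at most
\[
e^{\lambda rm}\mean e^{-\lambda(\norm X_2^2+\norm{X'}_2^2)/2}=e^{\lambda rm}\big(1+2\lambda+(1-\kappa^2)\lambda^2\big)^{-m/2}.
\]
Put $\nu=2-\kappa\in[1,2]$, $\lambda_0=1/r-1$ and $\lambda=\nu\lambda_0/2$. From $(1+\kappa)\nu\ge2$ and Taylor's formula we get
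\[
1+2\lambda+(1-\kappa^2)\lambda^2\ge1+\nu\lambda_0+\tfrac12\nu(\nu-1)\lambda_0^2\ge(1+\lambda_0)^\nu=r^{-\nu}.
\]
The bound becomes $\exp(\frac12\nu m(1-r+\ln r))$.
\end{proof}

The next two lemmas concern sequences of parameters with
\begin{equation}\label{eqRegime}
L=\ln(d/s)\to\infty,\qquad m/(sL)\to C_0\in(0,\infty).
\end{equation}
We write $M=(M_1\ M_2)$, where $M_1$ consists of the first $\lfloor d/2\rfloor$ columns.

\begin{lemma}\label{lmShort}
Assume \eqref{eqRegime}, and fix $r\in(0,1)$ with $C_0I(r)<1$. With probability tending to one, there are $s$ distinct columns of $M_1$ whose sum has norm at most $(1+o(1))\sqrt{rms}$.
\end{lemma}

\begin{proof}
Choose $s$ disjoint groups of $n=\lfloor d/(2s)\rfloor$ columns of $M_1$. For $\mathbf j\in[n]^s$, let $X_{\mathbf j}$ be $s^{-1/2}$ times the sum, over $i\in[s]$, of the $j_i$-th column of the $i$-th group. This is a standard Gaussian vector. If $\mathbf j$ and $\mathbf j'$ agree in exactly $k$ places, then $X_{\mathbf j}$ and $X_{\mathbf j'}$ have correlation $k/s$. There are at most $\binom skn^{2s-k}$ such ordered pairs.

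Let $N$ count the $\mathbf j$ with $\norm{X_{\mathbf j}}_2^2\le rm$, and put $\mu=n^se^{-mI(r)}$. Since $\ln n=(1+o(1))L$ and $C_0I(r)<1$, we eventually have $\mu\ge1$. By \eqref{eqCramer} and Lemma~\ref{lmPair},
\[
\mean N=\mu e^{o(m)},\qquad\mean N^2\le\sum_{k=0}^s\binom sk\mu^{2-k/s}\le2^s\mu^2 .
\]
As $s=o(m)$, it follows that $\PP(N>0)\ge(\mean N)^2/\mean N^2\ge e^{-o(m)}$.

The function $f(M_1)=\min_{\mathbf j}\norm{X_{\mathbf j}}_2$ is $1$-Lipschitz for the Frobenius norm, and we have shown that $\PP(f\le\sqrt{rm})\ge e^{-o(m)}$. Concentration below the mean forces $\mean f\le\sqrt{rm}+o(\sqrt m)$. Concentration above the mean gives $f\le\mean f+m^{1/4}$ with probability tending to one.
\end{proof}

\begin{lemma}\label{lmCheap}
Assume \eqref{eqRegime}, and let $y\in\RR^m$ be independent of $M_2$. With probability tending to one, there is a vector $z$ with $M_2z=y$ and $\norm z_1\le(1+o(1))\norm y_2/\sqrt{2L}$.
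\end{lemma}

\begin{proof}
By conditioning, scaling and rotation invariance we may assume that $y$ is the first standard basis vector. Let $g$ be the first row of $M_2$, and let $M'$ consist of the other rows. Put $k=\lceil mL\rceil=O(sL^2)=o(d)$, and let $E$ index the $k$ entries of $g$ of largest modulus. Let $P$ be the orthogonal projection of $\RR^E$ onto the kernel of the column submatrix of $M'$ indexed by $E$. The vector $z=Pg_E/\norm{Pg_E}_2^2$, extended by zeros, satisfies
\[
M_2z=y,\qquad\norm z_1\le\sqrt k/\norm{Pg_E}_2 .
\]
Given $g$, the range of $P$ is a uniformly distributed subspace of codimension $m-1$. So the nonnegative variable $1-\norm{Pg_E}_2^2/\norm{g_E}_2^2$ has mean $(m-1)/k\le1/L$, and it tends to zero in probability.

For fixed $\kappa\in(0,1)$, the number of indices with $g_i^2\ge2(1-\kappa)L$ is binomial with mean $se^{\kappa L-o(L)}$. This mean divided by $k$ tends to infinity, so by Chebyshev's inequality there are at least $k$ such indices with probability tending to one. Since $\kappa$ is arbitrary, $\norm{Pg_E}_2^2\ge(2-o(1))kL$ with probability tending to one.
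\end{proof}

\begin{proof}[Proof of Theorem~\ref{thUniform}(b)]
As in part (a), it suffices to consider a sequence of instances with $L\to\infty$ and $R\to R_0\in[1,\infty]$. Deleting rows of $M$ enlarges the feasible set, so we may assume $m=\lfloor(1-\zeta)\gamma(R)\Delta\rfloor$.

If $R_0=\infty$, then $\gamma(R)\to1$ and $\Delta\to\infty$. In this case Theorem~\ref{thNonuniform}(b) eventually applies.

Let $R_0<\infty$ and $\gamma_0=\gamma(R_0)>1$. By Lemma~\ref{lmDelta}, \eqref{eqRegime} holds with $C_0=2(1-\zeta)R_0\gamma_0$. For $r=1/\gamma_0$ we have
\[
I(r)=\frac{h(\gamma_0)}{2\gamma_0}=\frac1{2R_0\gamma_0},\qquad\text{so that}\qquad C_0I(r)=1-\zeta<1 .
\]
Let $\Omega$ be the diagonal matrix with entries $\sqrt R$ in the first $\lfloor d/2\rfloor$ places and $1$ in the others, extended by $p-d$ zero rows. With probability tending to one, Lemma~\ref{lmShort} provides a $0$--$1$ vector $x$ with $s$ ones, all in the first block, such that
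\[
\norm{Mx}_2\le(1+o(1))\sqrt{rms}=\big(\sqrt{1-\zeta}+o(1)\big)s\sqrt{2RL}.
\]
We may choose $x$ as a function of $M_1$, so that $Mx$ is independent of $M_2$. With probability tending to one, Lemma~\ref{lmCheap} then provides a vector $z\in\RR^d$, supported in the second block, such that $Mz=Mx$ and
\[
\norm{\Omega z}_1=\norm z_1\le\big(\sqrt{1-\zeta}+o(1)\big)s\sqrt R<s\sqrt R=\norm{\Omega x}_1 .
\]
Hence $x$ is not recovered, although $\norm{\Omega x}_0=s$.
\end{proof}

\section{Numerical comparison}

The numbers in this section are evaluations of the formulas above; no simulations were run. The experiments in \cite{KR} use $d=200$ and $p=250$. For a tight frame of this size and $s=60$, the first bound in \eqref{eqKR} is about $291$, which exceeds the dimension, whereas $\Delta(200,60,1)\approx129$.

The table lists the leading constants for uniform recovery as $s/d\to0$. The constant from \cite{KR} multiplies $s\ln(ep/s)$, and ours multiplies $s\ln(d/s)$.
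\begin{center}
\begin{tabular}{l|ccccc}
$R=B/A$ & $1$ & $2$ & $5$ & $10$ & $100$\\\hline
$10R$, from \cite{KR} & $10$ & $20$ & $50$ & $100$ & $1000$\\
$2R\gamma(R)$, optimal & $5.44$ & $8.62$ & $16.96$ & $29.59$ & $228.9$
\end{tabular}
\end{center}
Kabanava and Rauhut observed that the frames in their experiments suffer less from a large ratio $B/A$ than their theorems predict, and suggested that this reflects a gap between typical and worst-case behavior. Our lower bounds support this explanation: for $Rs$ small compared with $d$, a growth that is linear in $B/A$ up to the logarithm does occur for some frames.

\end{document}
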